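\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Ai}{Ai}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FO}{F_{\mathrm{GOE}}}
\newcommand{\FS}{F_{\mathrm{GSE}}}
\newcommand{\FSS}{F_{\mathrm{GSE}1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title{The rank 1 quaternionic spiked model\\ through the real white Wishart ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the rank 1 quaternionic spiked model, the largest sample eigenvalue has a GSE Tracy--Widom, a GOE Tracy--Widom or a Gaussian limit, according as the spike is below, at or above a critical value. We give a short proof of this theorem of D.~Wang.

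The largest eigenvalue is the point where a decreasing random rational function reaches a level determined by the spike. We show that the same function reaches the critical level, up to a negligible error, at the largest eigenvalue of a real white Wishart matrix. The two Tracy--Widom limits then follow from those of the white ensembles by one inequality each, and the Gaussian limit follows from the classical central limit theorem.

We also identify Wang's critical Fredholm determinant with the square of the GOE distribution, by finding an explicit square root of the operator.
\end{abstract}

\section{Introduction}

\subsection{Wishart ensemble}

A standard normal quaternion has four independent centered normal components of variance $1/4$. Let $Z$ be an $n\times m$ matrix, $n\le m$, with independent standard normal entries, real ($\beta=1$) or quaternionic ($\beta=4$). The eigenvalues of $ZZ^*$ form the \emph{white Wishart ensemble}. Their density is proportional to
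\begin{equation}\label{eq:white}
\Delta(x)^\beta\prod_{j=1}^n x_j^{\beta(m-n+1)/2-1}e^{-\beta x_j/2},
\qquad \Delta(x)=\prod_{i<j}|x_i-x_j|;
\end{equation}
see \cite[Chapter 3]{Forrester10}. The limit laws of the largest eigenvalue are the Tracy--Widom distributions \cite{TW96}. We normalize them as in \cite{Wang08}:
\[
\FO(T)=F(T)e^{-U(T)},\qquad \FS(T)=F(T)\cosh U(T).
\]
Here $F(T)=\exp(-\frac12\int_T^\infty(x-T)q(x)^2dx)$ and $U(T)=\frac12\int_T^\infty q(x)dx$, where $q''=xq+2q^3$ and $q\sim\Ai$ at $+\infty$.

\begin{prop}\label{prop:white}
Let $L$ be the largest eigenvalue of $ZZ^*$, and let $n\to\infty$ with $m/n\to\gamma^2\in[1,\infty)$. Put
\[
\hat L=\frac{L-(\sqrt m+\sqrt n)^2}{(\sqrt m+\sqrt n)(m^{-1/2}+n^{-1/2})^{1/3}}.
\]
For real entries the law of $\hat L$ converges to $\FO$. For quaternionic entries the law of $2^{2/3}\hat L$ converges to $\FS$.
\end{prop}

The real case is due to Johnstone \cite{Johnstone01}. The quaternionic case is the statement for the second largest real eigenvalue \cite{Soshnikov02}, by the decimation identity of \cite{FR01}. Both cases are also contained in \cite[Theorem 1.4]{RRV11}. Proposition \ref{prop:white} is the only limit theorem on random matrices that we use. We also need one formula for $\FO$.

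\begin{prop}[Ferrari and Spohn \cite{FS05}]\label{prop:FS}
$\FO(T)=\det(1-A)$, where $A$ is the operator on $L^2(0,\infty)$ with kernel $\Ai(T+x+y)$.
\end{prop}

\subsection{Spiked models of the Wishart ensemble}

Let $X$ be an $N\times M$ matrix whose columns are independent centered quaternionic normal vectors. In the \emph{rank 1 spiked model}, their covariance matrix has one eigenvalue $1+a$, with $a>-1$ fixed, and its other eigenvalues are $1$. We write $\lambda$ for the largest eigenvalue of the sample covariance matrix $XX^*/M$. As in \cite{Wang08}, $M\to\infty$ means that $M,N\to\infty$ with $M/N=\gamma^2\ge1$.

For complex variables, Baik, Ben Arous and P\'ech\'e \cite{BBP05} discovered a phase transition at $a=\gamma^{-1}$. Wang's thesis \cite{Wang08} rederives their result and proves, as its main new theorem, the quaternionic counterpart (see also \cite{Wang09}). That proof uses Jack polynomials, skew orthogonal polynomials and the steepest descent analysis of a matrix kernel. A further computation with the Painlev\'e II function shows that the critical law is $\FO$.

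Bloemendal and Vir\'ag \cite{BV13} treated the subcritical regime and the whole critical window, for every $\beta$. They proved convergence to the stochastic Airy operator with a Robin boundary condition, and identified the $\beta=4$ law through a partial differential equation and the Lax pair of Painlev\'e II.

The work closest to ours is Forrester's \cite{Forrester13}. He observed that, for one special value of the Laguerre parameter and for $a=1$, the spiked spectrum and the spectrum of a minor together form a Laguerre orthogonal ensemble. This explains the appearance of $\FO$ in a case with $\gamma=1$. To pass to general $M$ and $N$, he appeals to the convergence theorem of \cite{BV13}. More recent papers \cite{BGS25,LS26} describe critical spikes by a scaling limit of the secular equation, using local laws at the edge.

Our proof couples the spiked model, for every $M\ge N$, with a real white Wishart matrix of size $(2N-1)\times(2M+1)$. Both spectra are built from the same poles and the same random weights, so they can be compared directly. No limiting operator, kernel asymptotics or local law for the spiked model is needed.

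\subsection{Statement of results}

Let $K(x,y)=\int_0^\infty\Ai(x+t)\Ai(y+t)dt$ and $B(x)=\int_x^\infty\Ai(t)dt$, and put
\begin{align*}
S(x,y)&=\tfrac12K(x,y)-\tfrac14\Ai(x)B(y)+\tfrac12\Ai(x),\\
D(x,y)&=-\tfrac12\partial_yK(x,y)-\tfrac14\Ai(x)\Ai(y),\\
I(x,y)&=-\tfrac12\int_x^\infty K(t,y)dt+\tfrac14B(x)B(y)-\tfrac12B(x)+\tfrac12B(y).
\end{align*}
Wang's critical distribution is
\begin{equation}\label{eq:GSE1}
\FSS(T)=\sqrt{\det(1-P)},\qquad
P(x,y)=\begin{pmatrix}S(x,y)&D(x,y)\\ I(x,y)&S(y,x)\end{pmatrix},
\end{equation}
where the determinant is the Fredholm series on $(T,\infty)$. We abbreviate
\[
b=(1+\gamma^{-1})^2,\qquad c_M=\frac{\gamma(2M)^{2/3}}{(1+\gamma)^{4/3}}.
\]
The following are Theorems 1.2 and 1.3 of \cite{Wang08}.

\begin{theorem}\label{thm:main}
In the rank 1 quaternionic spiked model, the following limits hold for every real $T$ as $M\to\infty$.
\begin{enumerate}
\item If $-1<a<\gamma^{-1}$, then $\Prob(c_M(\lambda-b)<T)\to\FS(T)$.
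\item If $a=\gamma^{-1}$, then $\Prob(c_M(\lambda-b)<T)\to\FSS(T)$.
\item If $a>\gamma^{-1}$, put $p=(1+a)\bigl(1+\frac1{\gamma^2a}\bigr)$ and $\tau=(1+a)\sqrt{1-\frac1{\gamma^2a^2}}$. Then
\[
\Prob\Bigl(\frac{\sqrt{2M}}{\tau}(\lambda-p)<T\Bigr)\to\frac1{\sqrt{2\pi}}\int_{-\infty}^Te^{-t^2/2}dt.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:identity}
$\FSS=\FO$.
\end{theorem}

\subsection{Structure of the paper}

Section \ref{sec:model} constructs the coupling and proves Theorem \ref{thm:main}, with the critical limit obtained directly as $\FO$. Section \ref{sec:critical} proves Theorem \ref{thm:identity}, independently of Section \ref{sec:model}, and so puts this limit in the form \eqref{eq:GSE1}. One estimate away from the spectrum, Lemma \ref{lem:clt}, is quoted in Section \ref{sec:model} and proved in Section \ref{sec:asymptotic}.

We use $O_P$ and $o_P$ for orders in probability, and ``with high probability'' means with probability tending to $1$. The law with density proportional to $t^{r-1}e^{-t}$ on $(0,\infty)$ is denoted by $\Gamma(r)$.

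\section{Rank 1 quaternionic spiked model}\label{sec:model}

\subsection{The secular equation}

We may assume that the covariance matrix is diagonal. Then the first row of $X$ is $\sqrt{1+a}\,v$ and the other rows form a matrix $Y$, where $v$ and $Y$ have independent standard normal entries. The number $\lambda$ is the largest eigenvalue of
\[
\frac1MX^*X=W+\frac{1+a}Mv^*v,\qquad W=\frac1MY^*Y.
\]
Let $\mu_1>\dots>\mu_{N-1}>\mu_N=\dots=\mu_M=0$ be the eigenvalues of $W$, and let $k=M-N+1$ be the number of zeros among them. By \eqref{eq:white}, $\mu=(\mu_1,\dots,\mu_{N-1})$ has density
\begin{equation}\label{eq:rho}
\rho(\mu)\propto\Delta(\mu)^4\prod_{j<N}\mu_j^{2k+1}e^{-2M\mu_j}.
\end{equation}
Let $g_1,\dots,g_M$ be the squared moduli of the coordinates of $v$ in an orthonormal eigenbasis of $W$. The law of $v$ is invariant under the compact symplectic group. Hence the $g_j$ are independent of each other and of $\mu$, and $2g_j\sim\Gamma(2)$. In particular $g_j$ has mean $1$ and variance $1/2$. Define
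\[
\Phi(x)=\frac1Mv(x-W)^{-1}v^*=\frac1M\sum_{j=1}^M\frac{g_j}{x-\mu_j}.
\]
On $(\mu_1,\infty)$ this function decreases strictly from $\infty$ to $0$, and
\begin{equation}\label{eq:difference}
\Phi(x)-\Phi(y)=\frac{y-x}M\sum_{j=1}^M\frac{g_j}{(x-\mu_j)(y-\mu_j)}.
\end{equation}
For $x>\mu_1$, conjugation by $(x-W)^{-1/2}$ shows that $x-X^*X/M$ is positive definite if and only if $(1+a)\Phi(x)<1$. Therefore $\lambda$ is determined by
\begin{equation}\label{eq:secular}
\lambda>\mu_1,\qquad\Phi(\lambda)=\frac1{1+a}.
\end{equation}

To describe $\Phi$ to the right of $b$, consider
\[
\ell(s)=\frac1s+\frac{\gamma^{-2}}{1-s},\qquad 0<s<1.
\]
This function is strictly convex and tends to $\infty$ at both ends. Its minimum value is $b$, attained at
\[
s_c=\frac{\gamma}{1+\gamma}=\frac1{1+\gamma^{-1}}.
\]
So for $x>b$ the equation $\ell(s)=x$ has two solutions $\varphi(x)<s_c<\tilde\varphi(x)$. The first is strictly decreasing in $x$, the second is strictly increasing, and both tend to $s_c$ as $x\downarrow b$.

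\begin{lemma}\label{lem:clt}
If $x_M\to x>b$, then $\sqrt{2M}\,(\Phi(x_M)-\varphi(x_M))$ converges in law to a centered normal variable of variance $-\varphi'(x)$.
\end{lemma}

\subsection{The joint distribution function}

Let $h$ be independent of $\mu$ and the $g_j$, with $2Mh\sim\Gamma(k+\frac12)$. We modify $\Phi$ by replacing its residue at $0$ with $h$ and leaving the other residues $w_j=g_j/M$ unchanged:
\[
\Psi(x)=\frac hx+\sum_{j<N}\frac{w_j}{x-\mu_j}.
\]
Since $\Psi$ decreases between its poles, the equation $\Psi(x)=\frac12$ has $N$ roots, and they satisfy
\begin{equation}\label{eq:interlace}
\nu_1>\mu_1>\nu_2>\dots>\mu_{N-1}>\nu_N>0.
\end{equation}

\begin{lemma}\label{lem:coupling}
The $2N-1$ points in \eqref{eq:interlace} are distributed as the eigenvalues of $ZZ^*/(2M)$, where $Z$ is a $(2N-1)\times(2M+1)$ matrix of independent real standard normal variables.
\end{lemma}

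The change of variables below is that of Dixon and Anderson, in the Laguerre form given by Forrester and Rains \cite[Corollary 3]{FR05}. The lemma is a constructive form of their decimation identity \cite{FR01}.

\begin{proof}
Fix $\mu$. We have
\[
\frac12-\Psi(x)=\frac{\prod_{i\le N}(x-\nu_i)}{2x\prod_{j<N}(x-\mu_j)}.
\]
The residues and the expansion at infinity give
\begin{gather*}
h=\frac{\prod_i\nu_i}{2\prod_j\mu_j},\qquad
w_j=-\frac{\prod_i(\mu_j-\nu_i)}{2\mu_j\prod_{l\ne j}(\mu_j-\mu_l)},\\
h+\sum_jw_j=\frac12\Bigl(\sum_i\nu_i-\sum_j\mu_j\Bigr),
\end{gather*}
where $i\le N$ and $j,l<N$. These formulas give positive $h$ and $w_j$ for every $\nu$ satisfying \eqref{eq:interlace}. So $\nu\mapsto(h,w)$ is a bijection from the set of such $\nu$ onto $(0,\infty)^N$.

Let $d=\Delta(\mu)\prod_j\mu_j$ be the Vandermonde product of the $N$ poles. Passing from $\nu$ to the coefficients of $\prod_i(x-\nu_i)$ has absolute Jacobian $\Delta(\nu)$. Passing on to the values of this polynomial at the poles contributes $d$, and passing from the values to $(h,w)$ contributes $2^{-N}d^{-2}$. The total is $2^{-N}\Delta(\nu)/d$.

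The density of $(\mu,h,w)$ is proportional to $\rho(\mu)\,h^{k-1/2}e^{-2Mh}\prod_jw_je^{-2Mw_j}$. Hence the density of $(\mu,\nu)$ is proportional to
\[
\rho(\mu)
\Bigl(\frac{\prod_i\nu_i}{\prod_j\mu_j}\Bigr)^{k-1/2}
\frac{\prod_{i,j}|\nu_i-\mu_j|}{\Delta(\mu)^2\prod_j\mu_j}\,
e^{-M(\sum_i\nu_i-\sum_j\mu_j)}\,
\frac{\Delta(\nu)}{\Delta(\mu)\prod_j\mu_j}.
\]
By \eqref{eq:rho}, $\Delta(\mu)$ appears here to the first power, and each $\mu_j$ to the power $(2k+1)-(k-\frac12)-2=k-\frac12$. Writing $z_1>\dots>z_{2N-1}$ for the points \eqref{eq:interlace}, we obtain
\[
\Delta(z)\prod_{i=1}^{2N-1}z_i^{k-1/2}e^{-Mz_i}.
\]
This is \eqref{eq:white} with $\beta=1$, $n=2N-1$, $m=2M+1$ and $x_i=2Mz_i$.
\end{proof}

From now on $\nu$ stands for the largest root $\nu_1$. Both $\mu_1$ and $\nu$ are largest eigenvalues of white ensembles. Shifting the dimensions by $1$ moves the centering by $O(1/M)$, so Proposition \ref{prop:white} gives
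\begin{equation}\label{eq:edge}
c_M(\mu_1-b)\Rightarrow\FS,\qquad c_M(\nu-b)\Rightarrow\FO.
\end{equation}
In particular $\mu_1$ and $\nu$ are both $b+O_P(M^{-2/3})$.

The residue of $\Phi$ at $0$ is $w_0=M^{-1}\sum_{j\ge N}g_j$, and $2Mw_0\sim\Gamma(2k)$. Thus $w_0-h$ has mean $\frac12(1-\gamma^{-2})+O(1/M)$ and variance $O(1/M)$. Since $\Psi(\nu)=\frac12$, we get
\begin{equation}\label{eq:key}
\Phi(\nu)=\frac12+\frac{w_0-h}{\nu}
=\frac12+\frac{1-\gamma^{-2}}{2b}+O_P(M^{-1/2})
=s_c+O_P(M^{-1/2}).
\end{equation}
So the largest eigenvalue of the real white ensemble nearly solves \eqref{eq:secular} with the critical value $a=\gamma^{-1}$.

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{The $-1<a<\gamma^{-1}$ part}

By \eqref{eq:secular} and \eqref{eq:key}, $\Phi(\lambda)-\Phi(\nu)$ converges in probability to $\delta=(1+a)^{-1}-s_c>0$. Fix $y>b$. With high probability $\mu_1<\lambda<\nu<y$, and then for every $j$
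\[
\frac{\lambda-\mu_1}{\lambda-\mu_j}\le\frac{y-\mu_1}{y-\mu_j}.
\]
Multiply by $g_j/(M(\nu-\mu_j))$ and sum over $j$. By \eqref{eq:difference},
\[
\frac{\lambda-\mu_1}{\nu-\lambda}\bigl(\Phi(\lambda)-\Phi(\nu)\bigr)
\le\frac{y-\mu_1}{y-\nu}\bigl(\Phi(\nu)-\Phi(y)\bigr).
\]
By \eqref{eq:edge}, \eqref{eq:key} and Lemma \ref{lem:clt}, the right side converges in probability to $s_c-\varphi(y)$. Hence
\[
0<\frac{\lambda-\mu_1}{\nu-\mu_1}\le\frac{s_c-\varphi(y)}{\delta}+o_P(1).
\]
Since $y>b$ is arbitrary and $\varphi(y)\to s_c$ as $y\downarrow b$, the ratio tends to $0$ in probability. Thus $\lambda-\mu_1=o_P(M^{-2/3})$, and $c_M(\lambda-b)\Rightarrow\FS$ by \eqref{eq:edge}.

\subsubsection{The $a=\gamma^{-1}$ part}

Now $\Phi(\lambda)=s_c$, so $\Phi(\lambda)-\Phi(\nu)=O_P(M^{-1/2})$ by \eqref{eq:key}. All terms of the sum in \eqref{eq:difference} are positive. Keeping only the first one gives
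\[
\frac{|\lambda-\nu|}{\lambda-\mu_1}\le\varepsilon_M,\qquad
\varepsilon_M=\frac{M(\nu-\mu_1)}{g_1}\,|\Phi(\lambda)-\Phi(\nu)|.
\]
The law of $g_1$ does not depend on $M$, so $\varepsilon_M=O_P(M\cdot M^{-2/3}\cdot M^{-1/2})=O_P(M^{-1/6})$. Since $\lambda-\mu_1\le|\lambda-\nu|+(\nu-\mu_1)$, on the event $\varepsilon_M\le\frac12$ we have
\[
|\lambda-\nu|\le2\varepsilon_M(\nu-\mu_1)=O_P(M^{-5/6}).
\]
This is negligible on the scale $M^{-2/3}$, so $c_M(\lambda-b)\Rightarrow\FO$ by \eqref{eq:edge}. By Theorem \ref{thm:identity} this limit is $\FSS$.

\subsubsection{The $a>\gamma^{-1}$ part}

Put $s=(1+a)^{-1}<s_c$. Then $\ell(s)=p$ and $\ell'(s)=-\tau^2$, so $p>b$, $\varphi(p)=s$ and $\varphi'(p)=-\tau^{-2}$. For $x_M=p+\tau T/\sqrt{2M}$ we therefore have $\sqrt{2M}(s-\varphi(x_M))\to T/\tau$. With high probability $\mu_1<x_M$, and then $\lambda<x_M$ is equivalent to $\Phi(x_M)<s$. By Lemma \ref{lem:clt},
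\[
\Prob(\lambda<x_M)=\Prob\Bigl(\sqrt{2M}\bigl(\Phi(x_M)-\varphi(x_M)\bigr)<\frac T\tau+o(1)\Bigr)+o(1)
\to\frac1{\sqrt{2\pi}}\int_{-\infty}^Te^{-t^2/2}dt.
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\section{The distribution at the phase transition}\label{sec:critical}

We prove Theorem \ref{thm:identity}. The reduction to a scalar operator follows Tracy and Widom \cite{TW96}, and the rule for differentiating $Af$ is used in \cite{FS05}; see \cite{Krajenbrink20} for related computations. The scalar operator turns out to be a square, which removes the need for resolvents and Painlev\'e functions.

Shift all variables by $T$, keeping the names $K,B,S,D,I,P$, so that everything is defined on $(0,\infty)$. Put $\alpha(x)=\Ai(T+x)$ and let $\one$ be the constant function. Then $A$ has kernel $\alpha(x+y)$, $A^2$ has kernel $K$, and $B=A\one$. By Proposition \ref{prop:FS} it suffices to show that
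\begin{equation}\label{eq:goal}
\det(1-P)=\det(1-A)^2.
\end{equation}

We use two standard facts (see \cite[Chapter 3]{Simon05}). The restriction of a Schwartz kernel to $(0,\infty)^2$ is of trace class, and its determinant is given by the Fredholm series. The determinant of a trace class operator depends only on the nonzero eigenvalues and their algebraic multiplicities. In particular, it is unchanged by restriction to a closed subspace containing the range.

\subsection{Reduction to a scalar operator}

Let $L_\pm=L^2((0,\infty),e^{\pm x}dx)$. Conjugating $P$ by $\operatorname{diag}(e^{x/2},e^{-x/2})$ leaves its Fredholm series unchanged, and makes all entries and their derivatives decay exponentially in $x+y$. So $P$ is of trace class on $L_+\oplus L_-$, with the determinant in \eqref{eq:GSE1}. Let
\[
\HH=\{f\in L_-:f'\in L_+\},
\]
identified with the closed subspace of pairs $(f',f)$ in $L_+\oplus L_-$. The values $f(0)$ and $f(\infty)$ are bounded functionals on $\HH$. Put $\HH_0=\{f\in\HH:f(\infty)=0\}$.

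The operator $A$ is of trace class on each of $\HH$, $\HH_0$, $L_+$ and $L^2$, by the same conjugation argument. Its generalized eigenfunctions for nonzero eigenvalues lie in its range. They therefore decay faster than any exponential, as do their derivatives, and belong to all four spaces. Hence $\det(1-A)$ has the same value on each.

From $B'=-\alpha$ and $(\partial_x+\partial_y)K=-\alpha(x)\alpha(y)$ we get
\[
\partial_xI(x,y)=S(x,y),\qquad\partial_xS(y,x)=D(x,y).
\]
The first row of $P$ is thus the $x$-derivative of the second, so the range of $P$ lies in $\HH$. Consequently $\det(1-P)=\det_\HH(1-R)$, where
\[
Rf(x)=\int_0^\infty\bigl(I(x,y)f'(y)+S(y,x)f(y)\bigr)dy.
\]
Integration by parts gives $\int_x^\infty K(t,y)dt=B(x)B(y)-\int_0^\infty\alpha(x+t)B(y+t)dt$. Substituting this in $I$, we find
\begin{gather*}
-\partial_yI(x,y)=S(y,x)=\tfrac12K(x,y)+\tfrac12\bigl(1-\tfrac12B(x)\bigr)\alpha(y),\\
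I(\cdot,0)=\tfrac12AB+\tfrac12B(0)\bigl(\one-\tfrac12B\bigr)-\tfrac12B,\qquad
I(\cdot,\infty)=-\tfrac12B.
\end{gather*}
Another integration by parts now yields
\begin{equation}\label{eq:R}
Rf=A^2f+(Af)(0)\bigl(\one-\tfrac12B\bigr)-\tfrac12f(\infty)B-f(0)I(\cdot,0).
\end{equation}

\subsection{Proof of Theorem \ref{thm:identity}}

Define trace class operators on $\HH$ by
\[
Ef=Af-\tfrac12f(0)B,\qquad Jf=\bigl(f(0)-f(\infty)\bigr)\one.
\]
In terms of $E$, formula \eqref{eq:R} reads
\[
Rf=\Bigl[AEf-\tfrac12(Ef)(0)B\Bigr]+(Ef)(0)\one+\tfrac12\bigl(f(0)-f(\infty)\bigr)B.
\]
The three terms are $E^2f$, $JEf$ and $EJf$, because $(Ef)(\infty)=0$ and $E\one=\frac12B$. Also $J^2=0$. Therefore
\[
R=(E+J)^2.
\]
Since $J^2=0$, we have $\det(1\pm J)=1$ and
\[
(1-E-J)(1+J)=1-(E+EJ),\qquad(1+E+J)(1-J)=1+(E-EJ).
\]
The operators $E\pm EJ$ have range in $\HH_0$. On $\HH_0$ we have $EJf=\frac12f(0)B$, so there $E+EJ=A$ and $E-EJ=C$, where $Cf=Af-f(0)B$. Hence
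\[
{\det}_\HH(1-R)={\det}_{\HH_0}(1-A)\,{\det}_{\HH_0}(1+C).
\]
Finally, integration by parts gives $(Af)'=-f(0)\alpha-Af'$, that is, $(Cf)'=-Af'$. Differentiation is an isomorphism from $\HH_0$ onto $L_+$, and it carries $C$ to $-A$. So the second factor also equals $\det(1-A)$. This proves \eqref{eq:goal}. \qed

\section{Asymptotic analysis}\label{sec:asymptotic}

It remains to prove Lemma \ref{lem:clt}. We first estimate the conditional mean of $\Phi(x)$ given $\mu$,
\[
\sigma(x)=\frac1M\sum_{j=1}^M\frac1{x-\mu_j},
\]
by one integration by parts in \eqref{eq:rho}. This is the usual loop equation, as in \cite{Johansson98}. We then apply the central limit theorem to the weights $g_j$, in the spirit of Paul's treatment of the real case \cite{Paul07}.

\subsection{Asymptotics of $\sigma$}

\begin{lemma}\label{lem:mean}
If $x_M\to x>b$, then $\sigma(x_M)=\varphi(x_M)+O_P(1/M)$ and $\sigma'(x_M)\to\varphi'(x)$ in probability.
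\end{lemma}

\begin{proof}
Write $y=x_M$ and $\sigma=\sigma(y)$, and put
\[
Q=y\sigma^2-(y+1-\gamma^{-2})\sigma+1=y\,(\sigma-\varphi(y))(\sigma-\tilde\varphi(y)).
\]
Fix $b<b'<b''<x$. Let $\chi=\chi(\mu_1)$ be a smooth cutoff with values in $[0,1]$, equal to $1$ for $\mu_1\le b'$ and to $0$ for $\mu_1\ge b''$. For $j<N$ let $r_j=(y-\mu_j)^{-1}$, $V_j=\mu_jr_j=yr_j-1$ and $\partial_j=\partial/\partial\mu_j$. For large $M$, on the support of $\chi$, the quantities $r_j$, $V_j$, $\partial_jV_j$ and $Q$ are uniformly bounded, and $\partial_jQ=O(1/M)$.

Let $r=\sum_{j<N}r_j=M\sigma-k/y$. Since $(V_i-V_j)/(\mu_i-\mu_j)=yr_ir_j$, formula \eqref{eq:rho} gives, on that support,
\begin{align*}
\sum_{j<N}V_j\,\partial_j\log\rho
&=4y\sum_{i<j<N}r_ir_j+(2k+1)r-2M(yr-N+1)\\
&=2r(yr+k)-2M(yr-N+1)+O(M)\\
&=2M^2Q+O(M).
\end{align*}
In the last step we used $yr+k=My\sigma$, $k+N-1=M$ and $k/M=1-\gamma^{-2}+1/M$.

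The density $\rho$ vanishes on the boundary of the chamber $\mu_1>\dots>\mu_{N-1}>0$. Therefore
\[
0=\sum_{j<N}\int\partial_j(V_j\chi Q\rho)\,d\mu
=\E\bigl[\chi Q\,(2M^2Q+O(M))\bigr]+\E\sum_{j<N}V_j\,\partial_j(\chi Q).
\]
The last sum is $O(1)$, because $\chi$ depends only on $\mu_1$. By the Cauchy--Schwarz inequality, $u^2=M^2\E[\chi Q^2]$ satisfies $u^2\le C_0(|u|+1)$ for a constant $C_0$, so it is bounded. By \eqref{eq:edge}, $\chi=1$ with high probability. Hence $Q=O_P(1/M)$, and $\sigma(x_M)$ is within $O_P(1/M)$ of one of the two numbers $\varphi(x_M)$ and $\tilde\varphi(x_M)$.

To exclude the second, apply this conclusion at a fixed $x'\in(b,x)$. The function $\sigma$ decreases on $(\mu_1,\infty)$, so with high probability
\[
\sigma(x_M)\le\sigma(x')\le\tilde\varphi(x')+o_P(1),
\]
whereas $\tilde\varphi(x_M)\to\tilde\varphi(x)>\tilde\varphi(x')$. This proves the first assertion.

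The function $\sigma$ is also convex on $(\mu_1,\infty)$. So for small $\epsilon>0$, with high probability, $\sigma'(x_M)$ lies between the difference quotients of $\sigma$ on $[x_M-\epsilon,x_M]$ and on $[x_M,x_M+\epsilon]$. These converge in probability to the corresponding quotients of $\varphi$ at $x$. Letting $\epsilon\to0$ gives the second assertion.
\end{proof}

\subsection{Proof of Lemma \ref{lem:clt}}

Conditionally on $\mu$,
\[
\sqrt{2M}\bigl(\Phi(x_M)-\sigma(x_M)\bigr)=\sqrt{\frac2M}\sum_{j=1}^M\frac{g_j-1}{x_M-\mu_j}
\]
is a sum of independent centered variables. Its variance is $-\sigma'(x_M)$, which converges in probability to $-\varphi'(x)>0$ by Lemma \ref{lem:mean}. With high probability $x_M-\mu_1\ge(x-b)/2$, and then the third absolute moments of the summands add up to $O(M^{-1/2})$. By the Berry--Esseen theorem, the conditional distribution function converges in probability to the normal one with variance $-\varphi'(x)$. By bounded convergence, so does the unconditional one. Finally, $\sqrt{2M}(\sigma(x_M)-\varphi(x_M))=o_P(1)$ by Lemma \ref{lem:mean}. \qed

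\end{document}
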